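\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{TM}{Theorem M}
\newtheorem*{TG}{Theorem G}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Unipotent modules and groups defined by basic commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, by linear algebra, of the theorem of Baumslag and
Mikhailov that the Hydra groups and their generalizations are residually
torsion-free nilpotent. It applies to every relator $[u,v,\dots,v]$ in which
$u$ and $v$ are words in disjoint alphabets and are not proper powers. We also
reduce their two-relator counterexample to a computation in $\Z^3$.
\end{abstract}
\maketitle

\section{Introduction}

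A group is \emph{residually torsion-free nilpotent} if each of its non-trivial
elements survives in some torsion-free nilpotent quotient. Other residual
properties are defined in the same way. Baumslag and Mikhailov \cite{BM}
established this property for the Hydra groups of Dison and Riley \cite{DR}
and for a large family of one-relator groups built from them. They also showed
that it can fail for a group with two basic commutators as relators. Our
purpose is to prove both results more simply.

The argument of \cite{BM} for the one-relator groups has three stages. The
Hydra groups are handled by P.~Hall's nilpotency criterion \cite{PH}. The larger
groups are then shown to be residually finite $p$-groups, using the amalgamation
theorems of Kim and McCarron \cite{KM}, a residual freeness theorem of Baumslag
\cite{GB} and an analysis of centralizers. Finally, Labute's theorem on the
Lie ring of a one-relator group \cite{L70} eliminates torsion. We use none of
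these results. Starting from the Magnus embedding, we write down unipotent
representations over $\Q$, so that there is no torsion to eliminate.

\subsection*{Some history}
Magnus \cite{Mag} showed that free groups are residually torsion-free
nilpotent, and Mal'cev \cite{Mal} that the property passes to free products.
Less is known about amalgamated products. For two free groups with a cyclic
amalgamation, Azarov \cite{Az} determined when the product is residually a
finite $p$-group. Labute \cite{L15} combined this with his Lie ring methods
to obtain residual torsion-free nilpotence when one of the amalgamated
words is not a proper power in its lower central factor. Sokolov \cite{So}
has recently obtained residual polynilpotence for tree products with locally
cyclic edge groups.

Closest to our work are the papers of Caprace and Marquis \cite{CM}, on
amalgams over abelian retracts, and of Leoni, Mart\'inez-P\'erez and Weigel
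\cite{LMW}. The latter shows that residual torsion-free nilpotence is preserved
when the rational graded Lie algebra of the amalgamated subgroup embeds in those
of the factors. That hypothesis fails for a cyclic subgroup generated by a
non-trivial commutator, which is the case needed here.

Our two constructions have classical sources. Lemma~\ref{transfer} is a
linear form of B.~H.~Neumann's permutational product \cite{Ne}, built from
polynomial functions on groups \cite{Pa}. The idea of adjusting filtrations
on the two factors occurs in \cite{Hi} and \cite{L15}. In Lemma~\ref{word} we
conjugate the factors by operators commuting with the amalgamated subgroup, as
is done in proving that amalgams are linear \cite{Sh}. We then read off a corner
entry, as in the familiar unitriangular matrix proof for free groups.

\section{The main results}

References to the theorems of \cite{BM} follow the numbering of the arXiv
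version.

\subsection{The Hydra groups and their generalizations}
Let $X$ and $Y$ be disjoint sets, and let $u$ and $v$ be non-trivial elements of
the free groups $F(X)$ and $F(Y)$ respectively. For $k\geq1$ put
$$G(k,u,v)=\langle X\cup Y\mid [u,\underbrace{v,\dots,v}_{k}]=1\rangle .$$
The Hydra groups $G(k,a,t)$ are the case $X=\{a\}$, $Y=\{t\}$. We treat them
first.

\begin{theorem}\label{hydra}
Every Hydra group is residually torsion-free nilpotent.
\end{theorem}

The general case is our main result.

\begin{theorem}\label{main}
If neither $u$ nor $v$ is a proper power, then for all $k\geq1$ the group
$G(k,u,v)$ is residually torsion-free nilpotent, and is residually a finite
$p$-group for every prime $p$.
\end{theorem}

Basic commutators are not proper powers, so this contains Theorems 1, 2, 3 and 5
of \cite{BM}. There the first conclusion requires $u$ and $v$ to be basic
commutators or, when $k=1$, not to be proper powers in their lower central
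factors. Theorem~\ref{main} also covers, for instance, $u=x_1^2x_2^2$ and
$v=y_1^2y_2^2$, to which Labute's theorem does not apply.

\subsection{Cyclically pinched one-relator groups}
The same proof extends Theorem 6 of \cite{BM}, where $u$ and $v$ are again
basic commutators.

\begin{theorem}\label{pinched}
If neither $u$ nor $v$ is a proper power, then $\langle X\cup Y\mid u=v\rangle$
is residually torsion-free nilpotent.
\end{theorem}

\subsection{An example}
The last result is Theorem 7 of \cite{BM}, together with the additional
information obtained in its proof. That proof takes three lemmas of Hall--Witt
calculations and a machine computation.

\begin{theorem}\label{example}
In the group
$$D=\langle a,t\mid [a,t,t]=[a,t,a,a,a]=1\rangle$$
the element $w=[a,t,a,a,t,a]$ is non-trivial, and its order in every nilpotent
quotient is a power of $2$. Hence $D$ is neither residually torsion-free
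nilpotent nor residually a finite $p$-group for any odd $p$.
\end{theorem}

\section{How the paper is arranged}

Section~\ref{prelim} fixes notation and states the classical theorems we quote.
Theorem~\ref{hydra} is proved in Section~\ref{sechydra}.
Section~\ref{secamalgam} contains a proposition on cyclic amalgamations, from
which Theorems~\ref{main} and~\ref{pinched} follow in Section~\ref{secmain}.
The proof of Theorem~\ref{example}, in Section~\ref{secexample}, uses no modules.

\section{Notation, definitions and the theorems of Magnus and Gruenberg}
\label{prelim}

\subsection{Notation}
We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Longer commutators are
left-normed, and $\gamma_n(G)$ is the $n$th term of the lower central series.
Modules are left modules over the rational group algebra, of any dimension, and
tensor products are over $\Q$. The augmentation ideal of $\Q G$ is $I_G$.

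\subsection{Unipotent modules}
A $G$-module $M$ is \emph{unipotent} if $I_G^nM=0$ for some $n$. Equivalently,
there is a chain of subspaces $0=M_0\subseteq\dots\subseteq M_n=M$ with
$(g-1)M_i\subseteq M_{i-1}$ for all $g$ in a generating set of $G$. Extensions and
tensor products of unipotent modules are unipotent. The image of $G$ in
$\mathrm{GL}(M)$ is torsion-free nilpotent, because it lies in $1+\mathfrak n$ for
a nilpotent $\Q$-algebra $\mathfrak n$.

\begin{definition}
A subgroup $C$ of $G$ is \emph{closed} if for each $g\in G\setminus C$ some
unipotent $G$-module contains a vector fixed by $C$ and moved by $g$. The group
$G$ is \emph{residually unipotent} if its trivial subgroup is closed.
\end{definition}

Thus a residually unipotent group is residually torsion-free nilpotent.

\subsection{The theorems of Magnus and Gruenberg}
For the first theorem see \cite{Mag}, \cite[Chapter 5]{MKS} and
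\cite[Chapter 11]{MH}.

\begin{TM}
\begin{enumerate}
\item The assignment $x_i\mapsto1+\xi_i$ embeds the free group on the $x_i$ in
the group of units of the algebra of rational power series in the non-commuting
variables $\xi_i$.
\item If $E$ is free on $a$ and $b$, then $\gamma_4(E)/\gamma_5(E)$ is free abelian
on the classes of $[b,a,a,a]$, $[b,a,a,b]$ and $[b,a,b,b]$.
\end{enumerate}
\end{TM}

By (1), free groups are residually unipotent: let them act by left
multiplication on truncated power series. Part (2) is used only for
Theorem~\ref{example}. The next theorem \cite{Gr} is used only for the last
clause of Theorem~\ref{main}.

\begin{TG}
A finitely generated torsion-free nilpotent group is residually a finite
$p$-group for every prime $p$.
\end{TG}

\section{The proof of Theorem \ref{hydra}}\label{sechydra}

We show that $H=G(k,a,t)$ is residually unipotent. The decomposition of $H$ is
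the one used in \cite{DR} and \cite{BM}, and the rest is a standard use of
weights.

Put $a_0=a$ and $a_{i+1}=[a_i,t]$. The relations of $H$ become
$$a_i^t=a_ia_{i+1}\quad(0\leq i<k),\qquad a_k=1 .$$
These formulas define an automorphism of the free group $E$ on
$a_0,\dots,a_{k-1}$, so $H=E\rtimes\langle t\rangle$. An element outside $E$ is
detected by the module $\Q^2$ on which $a$ acts trivially and $t$ acts as
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

To detect the elements of $E$, give $\xi_i$ weight $i+1$. Let $R_n$ be the
free associative $\Q$-algebra on $\xi_0,\dots,\xi_{k-1}$ modulo the monomials of
weight at least $n$, and let $a_i$ act on it as left multiplication by $1+\xi_i$.
With $\xi_k=0$, the substitution
$$\sigma\colon\ 1+\xi_i\longmapsto(1+\xi_i)(1+\xi_{i+1})$$
changes each monomial by terms of greater weight, so it is an automorphism of
$R_n$. As operators, $\sigma a_i\sigma^{-1}=a_ia_{i+1}$. Letting $t^{-1}$ act as
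$\sigma$ therefore makes $R_n$ an $H$-module, and the filtration by weight shows
that it is unipotent. By Theorem~M, each non-trivial element of $E$ moves
$1\in R_n$ when $n$ is large. \qed

\section{Cyclic amalgamations}\label{secamalgam}

\subsection{Closed subgroups}
One observation supplies all the closed subgroups we need.

\begin{lemma}\label{closed}
In a residually unipotent group $A$, retracts and centralizers of elements are
closed.
\end{lemma}

\begin{proof}
In both cases the subgroup is the set of fixed points of an endomorphism $\phi$
of $A$. If $\phi(g)\neq g$, choose a unipotent module $M$ on which $g$ and
$\phi(g)$ act differently. Let $A$ act on $\mathrm{End}_\Q(M)$ by
$x\cdot f=xf\phi(x)^{-1}$. This module is unipotent. The identity map is fixed by
the fixed points of $\phi$ and is moved by $g$.
\end{proof}

\subsection{Proposition \ref{amalgam}}
The remainder of this section proves the following.

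\begin{proposition}\label{amalgam}
Let $A$ and $B$ be residually unipotent groups. Let $a\in A$ and $b\in B$ be
non-trivial elements such that $\langle a\rangle$ is closed in $A$ and
$\langle b\rangle$ is closed in $B$. Then $G=A*_{a=b}B$ is residually unipotent.
\end{proposition}

Write $C$ for the amalgamated subgroup. We first detect the elements of the
factors, and then their alternating products.

\subsection{Elements of the factors}

\begin{lemma}\label{transfer}
Suppose that $g\in A$ moves a vector $m$ of a unipotent $A$-module. Then some
unipotent $G$-module contains a vector which is moved by $g$ and fixed by the
stabilizer of $m$ in $A$. The same holds for $B$.
\end{lemma}

\begin{proof}
The plan is to let $A\times B$ act on a space of functions in such a way that $a$
and $b$ are both conjugate to $ab$.

Let $A$ act on functions $f\colon A\to\Q$ by $(hf)(x)=f(xh)$, and extend functions
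linearly to $\Q A$. Let $P_i$ be the submodule of functions vanishing on
$I_A^{i+1}$, with $P_i=0$ for $i<0$. Then $f\in P_i$ if and only if
$I_Af\subseteq P_{i-1}$. The identity
$$(h-1)(f_1f_2)=((h-1)f_1)(hf_2)+f_1((h-1)f_2)$$
gives $P_iP_j\subseteq P_{i+j}$ by induction on $i+j$. So $P=\bigcup P_i$ is a
ring.

Since $a$ acts non-trivially on some unipotent module, there is $d\geq1$ with
$a-1\in I_A^d\setminus I_A^{d+1}$. Choose $\lambda\in P_d$ with $\lambda(a-1)=1$.
As $x(a-1)\equiv a-1$ modulo $I_A^{d+1}$, we have
$$\lambda(xa)=\lambda(x)+1\qquad(x\in A).$$
Define $P'_j$, $P'$, $d'$ and $\lambda'$ in the same way from $B$ and $b$.

Now $A\times B$ acts on $V=P\otimes P'$, which is the union of the subspaces
$$V_n=\sum_{d'i+dj\leq n}P_i\otimes P'_j .$$
Here $V_n=0$ for $n<0$, and $(h-1)V_n\subseteq V_{n-1}$ for $h\in A\cup B$.
Regard $\lambda$ and $\lambda'$ as multiplication operators on $V$. Then $\lambda$
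commutes with $b$, and $a\lambda a^{-1}=\lambda+1$. The weights were chosen so that
$$\lambda V_n\subseteq V_{n+dd'},\qquad (b-1)V_n\subseteq V_{n-dd'} .$$
Hence the series
$$S=b^{\lambda}:=\sum_{r\geq0}\binom{\lambda}{r}(b-1)^r$$
is finite on each $V_n$ and maps $V_n$ into itself. So does its inverse
$b^{-\lambda}$. Moreover $aSa^{-1}=b^{\lambda+1}=Sb$. By symmetry, $S'=a^{\lambda'}$
is also an automorphism of each $V_n$, and we obtain
$$S^{-1}aS=ab=S'^{-1}bS' .$$
We may therefore make $V$ a $G$-module by letting $h\in A$ act as $S^{-1}hS$ and
$h\in B$ as $S'^{-1}hS'$. Each $V_n$ is then a unipotent $G$-module.

Finally, choose a linear form $\psi$ with $\psi(gm)\neq\psi(m)$. The function
$f(x)=\psi(xm)$ lies in $P$, is moved by $g$, and is fixed by the stabilizer of
$m$. So $S^{-1}(f\otimes1)$, which lies in some $V_n$, is the required vector.
\end{proof}

\subsection{Alternating products}

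\begin{lemma}\label{word}
Let $g=g_1\cdots g_n$, where $n\geq1$ and the $g_j$ lie alternately in
$A\setminus C$ and $B\setminus C$, starting with either. Then $g$ acts
non-trivially on some unipotent $G$-module.
\end{lemma}

\begin{proof}
Since $C$ is closed in both factors, Lemma~\ref{transfer} provides unipotent
$G$-modules $M_j$ and $C$-fixed vectors $m_j\in M_j$ with
$\delta_j=g_jm_j-m_j\neq0$. Put
$$W_j=M_j\otimes\dots\otimes M_n,\qquad W_{n+1}=\Q,\qquad
W=W_1\oplus\dots\oplus W_{n+1}.$$
Let $\theta_j$ be the operator on $W$ which sends $z\in W_{j+1}$ to
$m_j\otimes z\in W_j$ and kills the other summands. It commutes with $C$. Let
$\theta_A$ be the sum of the $\theta_j$ with $g_j\in A$, and define $\theta_B$
likewise. No two consecutive indices occur in $\theta_A$, so
$\theta_Ah\theta_A=0$ for all $h\in G$. In particular
$(1+\theta_A)^{-1}=1-\theta_A$, and
$$h^*=(1-\theta_A)\,h\,(1+\theta_A)=h+(h\theta_A-\theta_Ah)\qquad(h\in A)$$
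defines a new action of $A$ on $W$. Define $h^*$ for $h\in B$ in the same way,
using $\theta_B$. Both actions agree with the old one on $C$, so together they
give an action of $G$. It preserves each $W_1\oplus\dots\oplus W_j$ and induces
the old action on the successive quotients. It is therefore unipotent.

Each $g_j^*$ maps $W_{i+1}$ into $W_{i+1}\oplus W_i$, and
$$g_j^*z=g_jz+\delta_j\otimes g_jz\qquad(z\in W_{j+1}).$$
To pass from $1\in W_{n+1}$ to $W_1$ in $n$ steps, one must take the second term at
every step. The $W_1$-component of $g_1^*\cdots g_n^*\,1$ is thus
$$\delta_1\otimes g_1\delta_2\otimes\dots\otimes g_1\cdots g_{n-1}\delta_n ,$$
a tensor product of non-zero vectors. Hence $g$ moves $1\in W_{n+1}$.
\end{proof}

The non-trivial elements of $C$ are detected by Lemma~\ref{transfer}, because $A$
is residually unipotent. Every element of $G\setminus C$ has the form considered
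in Lemma~\ref{word}. This proves Proposition~\ref{amalgam}. \qed

\section{The proofs of Theorems \ref{main} and \ref{pinched}}\label{secmain}

As $u$ and $v$ are not proper powers, they generate their own centralizers in
$F(X)$ and $F(Y)$. By Lemma~\ref{closed}, $\langle u\rangle$ and $\langle v\rangle$
are closed in these groups. Proposition~\ref{amalgam}, applied to
$F(X)*_{u=v}F(Y)$, now gives Theorem~\ref{pinched}.

For Theorem~\ref{main} we use the same two amalgamations as \cite{BM}:
$$J=G(k,a,t)*_{t=v}F(Y),\qquad G(k,u,v)=F(X)*_{u=a}J .$$
The group $G(k,a,t)$ is residually unipotent by Section~\ref{sechydra}, and killing
$a$ retracts it onto the infinite cyclic group $\langle t\rangle$. So $J$ is
residually unipotent, by Lemma~\ref{closed} and Proposition~\ref{amalgam}. Killing
$t$ and $Y$ retracts $J$ onto the infinite cyclic group $\langle a\rangle$. So, for
the same reasons, $G(k,u,v)$ is residually unipotent, and hence residually
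torsion-free nilpotent.

Each element $g$ of $G(k,u,v)$ lies in a finitely generated retract, obtained by
killing the letters which occur neither in $u$, nor in $v$, nor in a chosen word
for $g$. If $g\neq1$, it therefore survives in a finitely generated torsion-free
nilpotent quotient. By Theorem~G it survives in a finite $p$-group for every
prime $p$. \qed

\section{The proof of Theorem \ref{example}}\label{secexample}

The idea is to use the lower central series of the normal closure of $a$ in
place of that of $D$. Put $b=[a,t]$. As in Section~\ref{sechydra},
$G(2,a,t)=E\rtimes\langle t\rangle$, where $E$ is free on $a$ and $b$, with $a^t=ab$
and $b^t=b$. Hence $D=N\rtimes\langle t\rangle$, where $N$ is the quotient of $E$ by
the relators
$$r_n=[b,a,a,a]^{t^n}=[b,ab^n,ab^n,ab^n]\qquad(n\in\Z).$$
These lie in $\gamma_4(E)$. So $\gamma_4(N)/\gamma_5(N)$ is the quotient of
$\gamma_4(E)/\gamma_5(E)$ by the classes of the $r_n$.

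Write $\gamma_4(E)/\gamma_5(E)$ additively, with the basis
$$e_0=[b,a,a,a],\qquad e_1=[b,a,a,b],\qquad e_2=[b,a,b,b]$$
of Theorem~M. Commutators of weight $4$ are multilinear modulo $\gamma_5(E)$, and
the Jacobi identity shows that $[b,a,b,a]$ also has class $e_1$. The class of
$r_n$ is therefore
$$e_0+2ne_1+n^2e_2=e_0+n^2(2e_1+e_2)-\binom n2\,4e_1 .$$
Taking $n=0,1,2$, we see that these classes span the subgroup generated by $e_0$,
$2e_1+e_2$ and $4e_1$. Thus
$$\gamma_4(N)/\gamma_5(N)\cong\Z/4\Z,\quad\text{generated by }e_1 .$$
Now $[b,a,a,t]=[b,a,a]^{-1}[b,ab,ab]\equiv[b,a,b]$ modulo $\gamma_4(E)$. So
$w=[b,a,a,t,a]$ lies in $\gamma_4(E)$ and has class $e_1$. In particular $w\neq1$
in $D$.

Let $\bar N$ be the image of $N$ in a nilpotent quotient of $D$. The exponent of
$\gamma_i(\bar N)/\gamma_{i+1}(\bar N)$ divides $4$ when $i=4$. It does so for all
$i\geq4$ by induction, since $[x,y]^4\equiv[x^4,y]$ modulo $\gamma_{i+2}(\bar N)$
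for $x\in\gamma_i(\bar N)$ and $y\in\bar N$. As $\bar N$ is nilpotent,
$\gamma_4(\bar N)$ is a $2$-group, and it contains the image of $w$. \qed

\medskip
\noindent\textbf{Remark.} The disjointness of $X$ and $Y$ is essential to our
argument. We do not settle the question, raised in \cite{BM}, of whether every
one-relator group defined by a basic commutator is residually torsion-free
nilpotent.

\begin{thebibliography}{99}

\bibitem{Az} D.~N.~Azarov, \emph{On the residual nilpotence of free products of
free groups with cyclic amalgamation}, Math. Notes \textbf{64} (1998), 3--7.

\bibitem{GB} G.~Baumslag, \emph{On generalised free products}, Math. Z.
\textbf{78} (1962), 423--438.

\bibitem{BM} G.~Baumslag and R.~Mikhailov, \emph{Residual properties of groups
defined by basic commutators}, Groups Geom. Dyn. \textbf{8} (2014), 621--642;
arXiv:1301.4629.

\bibitem{CM} P.-E.~Caprace and T.~Marquis, \emph{Amalgams of rational unipotent
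groups and residual nilpotence}, arXiv:2402.14507.

\bibitem{DR} W.~Dison and T.~R.~Riley, \emph{Hydra groups}, Comment. Math. Helv.
\textbf{88} (2013), 507--540.

\bibitem{Gr} K.~W.~Gruenberg, \emph{Residual properties of infinite soluble
groups}, Proc. London Math. Soc. (3) \textbf{7} (1957), 29--62.

\bibitem{MH} M.~Hall, Jr., \emph{The Theory of Groups}, Macmillan, 1959.

\bibitem{PH} P.~Hall, \emph{Some sufficient conditions for a group to be
nilpotent}, Illinois J. Math. \textbf{2} (1958), 787--801.

\bibitem{Hi} G.~Higman, \emph{Amalgams of $p$-groups}, J. Algebra \textbf{1}
(1964), 301--305.

\bibitem{KM} G.~Kim and J.~McCarron, \emph{On amalgamated free products of
residually $p$-finite groups}, J. Algebra \textbf{162} (1993), 1--11.

\bibitem{L70} J.~P.~Labute, \emph{On the descending central series of groups with
a single defining relation}, J. Algebra \textbf{14} (1970), 16--23.

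\bibitem{L15} J.~P.~Labute, \emph{Residually torsion-free nilpotent one relator
groups}, arXiv:1503.05167.

\bibitem{LMW} G.~Leoni, C.~Mart\'inez-P\'erez and T.~Weigel, \emph{Generalising a
theorem of Lichtman}, arXiv:2606.27528.

\bibitem{Mag} W.~Magnus, \emph{Beziehungen zwischen Gruppen und Idealen in einem
speziellen Ring}, Math. Ann. \textbf{111} (1935), 259--280.

\bibitem{MKS} W.~Magnus, A.~Karrass and D.~Solitar, \emph{Combinatorial Group
Theory}, Interscience, 1966.

\bibitem{Mal} A.~I.~Mal'cev, \emph{Generalized nilpotent algebras and their
associated groups}, Mat. Sbornik \textbf{25} (1949), 347--366.

\bibitem{Ne} B.~H.~Neumann, \emph{Permutational products of groups}, J. Austral.
Math. Soc. \textbf{1} (1960), 299--310.

\bibitem{Pa} I.~B.~S.~Passi, \emph{Group Rings and Their Augmentation Ideals},
Lecture Notes in Math. 715, Springer, 1979.

\bibitem{Sh} P.~B.~Shalen, \emph{Linear representations of certain amalgamated
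products}, J. Pure Appl. Algebra \textbf{15} (1979), 187--197.

\bibitem{So} E.~V.~Sokolov, \emph{On the residual polynilpotence of tree products
of groups with locally cyclic edge subgroups}, arXiv:2610.23126.

\end{thebibliography}
\end{document}
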